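\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eqd}{\stackrel{d}{=}}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\HUT}{\mathcal H^{\mathrm{UT}}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{The upper tail field of the KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We condition the centered narrow wedge solution $h$ of the KPZ equation on the event $h(T,0)>p^2T/8$ and find its local space-time limit near $(T,0)$ as $T\to\infty$. If $p>0$ is fixed, the limit is an explicit field made of two solutions of the equation, one running forward and one backward in time from a Brownian motion with drift $-p|x|/2$. If $p\to0$ and $p^3T\to\infty$, the rescaled limit is the upper tail field which Liu and Zhang obtained for the KPZ fixed point and predicted to be universal. For fixed $p$ we also determine the limit of the quenched one-time distribution of the continuum directed polymer under this conditioning. Seen from its median, it is a logistic law deformed by a stationary Cox--Ingersoll--Ross diffusion.
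\end{abstract}
\maketitle

\section{Introduction}

\subsection{The conditioned height function}
Let $\xi$ be a space-time white noise on $\R^2$ and let $Z(s,y;t,x)$, $s<t$, be the Green's function of the stochastic heat equation
\begin{equation}\label{eq:she}
\partial_tZ=\tfrac12\partial_x^2Z+\left(\xi+\tfrac1{24}\right)Z,\qquad Z(s,y;s,\cdot)=\delta_y .
\end{equation}
The solution of the Kardar--Parisi--Zhang (KPZ) equation with initial height $h_0$ is the field $\log\int e^{h_0(y)}Z(0,y;t,x)dy$. The narrow wedge solution is $h(t,x)=\log Z(0,0;t,x)$. The constant $1/24$ centers it, so that $h(T,0)$ is typically of order $T^{1/3}$. Our subject is the law of $h$ near the point $(T,0)$, conditionally on the upper tail event
$$
\cU=\left\{h(T,0)>\ell\right\},\qquad \ell=p^2T/8 .
$$
For fixed $p>0$ this is a large deviation, of probability $e^{-p^3T/12+o(T)}$; see~\cite{das_tsai}. The moderate deviations $T^{1/3}\ll \ell\ll T$ correspond to $p\to0$, $p^3T\to\infty$.

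The large scale picture is well understood. Ganguly and Hegde~\cite{ganguly_hegde} showed that a high value forces a tent-shaped profile at time $T$, and Lin and Tsai~\cite{lin_tsai} found the space-time limit shape. The local problem was solved by Liu and Zhang~\cite{liu_zhang} for the narrow wedge KPZ fixed point $\fh(t,x)$, the scaling limit of $h$. After a change of scale, their theorem says that
\begin{equation}\label{eq:lz}
\text{given }\fh(s,0)>s,\qquad \fh(s+t,x)-s\longrightarrow \HUT(t,x),\qquad s\to\infty,
\end{equation}
in the sense of finite-dimensional distributions. The limit $\HUT$ is a field on $\R^2$, called the upper tail field, whose distributions are defined by series of contour integrals. See~\cite{baik_tripathi,liu_liu_ying} for further conditional limit theorems at zero temperature. In~\cite[Section~1.2]{liu_zhang} it is predicted that $\HUT$ is the local limit near a high point for all models of the KPZ class, and the lack of multi-point formulas is named as the obstacle.

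We solve the local problem for the KPZ equation, without using such formulas. Let $B$ be a two-sided standard Brownian motion with $B(0)=0$. For $p>0$ define a field $H_p$ on $\R^2$ as follows. At time zero,
\begin{equation}\label{eq:def_H}
H_p(0,x)=B(x)-\tfrac p2|x|.
\end{equation}
For $t\geq 0$, the field $H_p(t,x)$ is the solution of the KPZ equation with initial height $H_p(0,\cdot)$, and $-H_p(-t,x)$ is the solution with initial height $-H_p(0,\cdot)$. The two driving noises and $B$ are independent. Let $\cE$ be a standard exponential variable independent of everything else.

\begin{theorem}\label{theo:field}
Condition on $\cU$ and let $T\to\infty$. The following limits hold in the sense of finite-dimensional distributions in $(t,x)\in\R^2$.
\begin{enumerate}
\item\label{p:ld} If $p>0$ is fixed, then
$$
h(T+t,x)-\ell\longrightarrow p^{-1}\cE+H_p(t,x).
$$
\item\label{p:md} If $p=p(T)\to0$ and $p^3T\to\infty$, then
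$$
\tfrac p2\left(h(T+16p^{-3}t,\,8p^{-2}x)-\ell\right)\longrightarrow \HUT(t,x).
$$
\end{enumerate}
\end{theorem}

Part~\ref{p:md} confirms the prediction of~\cite{liu_zhang} for the KPZ equation in the whole range of moderate deviations. Part~\ref{p:ld} identifies the field which takes the place of $\HUT$ for large deviations. The proof also shows that $\HUT$ is the scaling limit of $p^{-1}\cE+H_p$ as $p\to 0$.

\subsection{The conditioned polymer}
The variable $Z(0,0;T,0)$ is the partition function of the continuum directed polymer~\cite{akq}. Given the noise, the position of the polymer at time $\alpha T$, $0<\alpha<1$, has distribution
$$
\rho_T(dx)=\frac{Z(0,0;\alpha T,x)\,Z(\alpha T,x;T,0)}{Z(0,0;T,0)}\,dx .
$$
The endpoint of the point-to-line polymer has distribution $\rho_T^{\rm end}(dx)$ proportional to $Z(0,0;T,x)dx$. Without conditioning, Das and Zhu~\cite{das_zhu} proved that these measures, seen from their modes, converge to measures built from a Bessel process. Ganguly, Hegde and Zhang~\cite{ghz} fixed $T$ and conditioned on $h(T,0)>L$ with $L\to\infty$. They proved that the polymer is localized at scale $L^{-1/2}$, up to logarithms, around a random path which converges after rescaling to a Brownian bridge.

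In the large deviation regime we find the localization profile itself. Let $\{G(v):v\in\R\}$ be the stationary Cox--Ingersoll--Ross diffusion
\begin{equation}\label{eq:cir}
dG=(p+1-G)\,dv+\sqrt{2G}\,dB .
\end{equation}
Its marginals have the Gamma law with shape parameter $p+1$. Let $\varrho_p$ be the random probability measure on $\R$ with quantile function
\begin{equation}\label{eq:quantile}
q\mapsto\int_0^{\log\frac q{1-q}}\frac{dv}{G(v)},\qquad 0<q<1 .
\end{equation}
We equip the probability measures on $\R$ with the weak topology.

\begin{theorem}\label{theo:polymer}
Fix $p>0$ and $\alpha\in(0,1)$, and let $T\to\infty$.
\begin{enumerate}
\item\label{p:bulk} Let $m_T$ be the median of $\rho_T$. Conditionally on $\cU$, the pair $(m_T/\sqrt T,\ \rho_T(m_T+\cdot))$ converges in law to $(N,\varrho_p)$, where $N$ is a centered Gaussian variable with variance $\alpha(1-\alpha)/p$, independent of $\varrho_p$.
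\item\label{p:end} Conditionally on $\log\int Z(0,0;T,x)dx>\ell$, the same holds for $\rho_T^{\rm end}$, with variance $1/p$ and with $\varrho_p$ replaced by its image under $x\mapsto 2x$.
\end{enumerate}
\end{theorem}

For large $p$ the process $G/p$ is close to $1$, so $\varrho_p$ is close to the logistic law with density $\frac p4\cosh^{-2}(px/2)$. Our theorems do not cover the case in which $p\to\infty$ in the conditioning. In particular they do not cover the fixed-time regime of~\cite{ghz}.

\section{Properties of the tilted equation}
We first study the measure weighted by $e^{ph(T,0)}$, and then pass from weighting to conditioning. This section states the three propositions on which the theorems rest.

\subsection{Notation and known results}
We write $\theta_xf=f(x+\cdot)$, $|f|_K=\sup_{|x|\leq K}|f(x)|$ and $e_a(x)=e^{-a|x|}$. Spaces of continuous functions carry the topology of locally uniform convergence unless a norm is specified. A measurable functional $F\geq0$ of a non-negative continuous function is \emph{homogeneous} if $F(cf)=cF(f)$ for $c>0$. It is \emph{monotone} if $F(f)\leq F(f')$ for $f\leq f'$, and \emph{Lipschitz} if $|F(f)-F(f')|\leq C|f-f'|_K$ for some $C$ and $K$.

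We use the following results.
\begin{itemize}
\item[(F1)] (See~\cite{ajrs}.) The function $Z$ is positive and continuous, satisfies the Chapman--Kolmogorov equation, and is independent over disjoint time intervals. It is totally positive in $(y,x)$. Its law is invariant under shifts and reflections of time and space, and under the shears
$$
Z(s,y;t,x)\mapsto e^{v(x-y)+v^2(t-s)/2}Z(s,y+vs;t,x+vt).
$$
If continuous initial heights converge locally uniformly under a common linear bound, then the solutions converge locally uniformly on $[0,\infty)\times\R$.
\item[(F2)] (See~\cite{corwin_hammond} and~\cite[Proposition~4.2]{cgh}.) Let $t_0>0$. The processes $\bar h_t(x)=t^{-1/3}h(t,t^{2/3}x)$, $t\geq t_0$, are tight in $C(\R)$, and
$\P[\sup_x(\bar h_t(x)+x^2/4)>s]\leq Ce^{-cs^{3/2}}$ for all $t\geq t_0$, $s\geq 0$.
\item[(F3)] (See~\cite{das_tsai}.) For every $p>0$ we have $T^{-1}\log\E e^{ph(T,0)}\to p^3/24$.
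\item[(F4)] (See~\cite{wu}.) As $p\to0$, the field $\fh_p(t,x)=\frac p2h(16p^{-3}t,8p^{-2}x)$ converges to $\fh$ in the sense of finite-dimensional distributions on $(0,\infty)\times\R$.
\end{itemize}
Statements (F4) and~\eqref{eq:lz} are needed only for Part~\ref{p:md} of Theorem~\ref{theo:field}.

\subsection{Time reversal}
Let $h^\wedge$ and $h^\vee$ be the solutions with initial heights $B(x)-\frac p2|x|$ and $B(x)+\frac p2|x|$, where $B$ is independent of $\xi$. For $u\in C([0,T]\times\R)$ put
$$
u^*(t,x)=u(T,0)-u(T-t,x).
$$

\begin{proposition}\label{prop:reversal}
For all $p,T>0$ and every measurable $\Psi\geq0$ on $C([0,T]\times\R)$,
\begin{equation}\label{eq:reversal}
\E\left[e^{ph^\wedge(T,0)}\,\Psi((h^\wedge)^*)\right]=e^{p^3T/24}\,\E \Psi(h^\vee).
\end{equation}
\end{proposition}

\begin{remark}
The case $\Psi=1$ is a continuum form of an identity for last passage percolation due to Rains~\cite{rains} and Emrah, Janjigian and Sepp\"al\"ainen~\cite{ejs}. That an upper deviation looks like a shock run backward in time is the idea behind the Jensen--Varadhan rate function~\cite{varadhan}. The solution $h^\vee$ has been studied in~\cite{dunlap_ryzhik,dunlap_sorensen}.
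\end{remark}

\subsection{The profile at a fixed time}
From now on $0<p\leq p_0$, with $p_0$ arbitrary. Limits are taken along arbitrary sequences of parameters, and constants may depend on $p_0$ but not on $p$, unless $p$ is declared fixed. To treat all $p$ together we rescale. Put
$$
g(s,y;t,x)=\left(p^{-2}Z(p^{-3}s,p^{-2}y;p^{-3}t,p^{-2}x)\right)^p,\qquad g_t=g(0,0;t,\cdot),
$$
and, for $f\geq0$,
$$
\br f=\Big(\int_\R f^{1/p}\Big)^p,\qquad S_tf(x)=\br{f\,g(0,\cdot\,;t,x)} .
$$
The Chapman--Kolmogorov equation becomes $g(r,z;t,x)=\br{g(r,z;s,\cdot)g(s,\cdot\,;t,x)}$. If $u$ solves the KPZ equation, then $S_t$ maps $e^{pu(0,p^{-2}\cdot)}$ to $e^{pu(p^{-3}t,p^{-2}\cdot)}$. In this scale the profile~\eqref{eq:def_H} has the law of
$$
w(x)=e^{B(x)-|x|/2},
$$
which does not depend on $p$.

By (F1), $g(0,\cdot\,;t,0)\eqd g_t$, and the process $e^{x^2/2t}g_t(x)$ is stationary. Equivalently,
\begin{equation}\label{eq:shear}
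\theta_xg_t(b)\eqd e^{-x^2/2t}e^{-xb/t}g_t(b)\qquad\text{as processes in }b.
\end{equation}
We have $\log g_t(x)=t^{1/3}\bar h_{t/p^3}(t^{-2/3}x)-2p\log p$. So by (F2), for each fixed $t\geq 1$ and uniformly in $p$,
\begin{equation}\label{eq:uniform}
\log g_t\text{ is tight in }C(\R),\qquad \sup_x e^{|x|}g_t(x)\text{ has bounded moments of all orders.}
\end{equation}
Also, $t^{-1}\log g_t(0)\to0$ in probability as $t\to\infty$. We will often use the elementary inequalities
\begin{equation}\label{eq:bracket}
\br f\leq C_a\sup_y e^{a|y|}f(y),\qquad \br{f+f'}\leq(1+\eta)\br f+C_\eta\br{f'},\qquad a,\eta>0 .
\end{equation}
The second follows from Minkowski's inequality if $p\leq1$, and from the subadditivity of $\br\cdot^{1/p}$ if $p>1$.

\begin{proposition}\label{prop:profile}
Let $t\to\infty$ and $\lambda\to1$. Then
$$
\E\, g_t(0)^\lambda\asymp t^{-1/2}e^{\lambda^3t/24}.
$$
Under the probability measure $\Q$ with density proportional to $g_t(0)^\lambda$, the process $\hat g_t=g_t/g_t(0)$ converges in law to $w$, and the variables $|\hat g_t|_K^\lambda$ are uniformly integrable for every $K$.
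\end{proposition}

Here $\asymp$ means that the ratio is eventually bounded away from $0$ and $\infty$. For the KPZ fixed point, the corresponding description of the fixed-time profile was observed by Dauvergne; see~\cite[Section~1.2]{liu_zhang}.

\subsection{From tilting to conditioning}
Let $\xi_1,\xi_2,\ldots$ be the coordinates of $\xi$ in an orthonormal basis $\varphi_1,\varphi_2,\ldots$ of $L^2(\R^2)$ which consists of bounded smooth functions. Let $\cL$ be the class of $(0,\infty)$-valued random variables which are limits in probability of log-convex functions of finitely many $\xi_j$. This class is closed under sums, products, positive powers, maxima, and $(0,\infty)$-valued limits in probability.

It contains $Z(s,y;t,x)$. Indeed, the conditional expectation of this variable given $\xi_1,\ldots,\xi_n$ is a constant times
$$
\mathbf E\exp\Big\{\sum_{j\leq n}\big(a_j\xi_j-\tfrac12a_j^2\big)\Big\},\qquad a_j=\int_s^t\varphi_j(r,\omega_r)dr,
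$$
where $\mathbf E$ averages over a Brownian bridge $\omega$ from $(s,y)$ to $(t,x)$. This is read off the chaos expansion; compare~\cite{qrv}. The expression is log-convex, and martingale convergence gives the claim. By Riemann approximation, $\cL$ also contains the finite integrals of products of Green's functions against positive continuous weights.

\begin{proposition}\label{prop:tauber}
Let $\tau\to\infty$. Let $X_0,\ldots,X_m\in\cL$, and let $R_0=1$ and $R_1,\ldots,R_m\geq0$ be random variables with bounded expectations. All of them may depend on $\tau$. Assume that there is $a\in\R$ such that for every $\vartheta\in\R$, with $\lambda=1+\vartheta/\sqrt\tau$, and for all $c_0,\ldots,c_m>0$,
\begin{equation}\label{eq:tauber_hyp}
\E X_0^\lambda\asymp\tau^{-a}e^{\lambda^3\tau/24},\qquad
\frac{\E(\max_ic_iX_i)^\lambda}{\E X_0^\lambda}-\E\max_ic_iR_i\to0 .
\end{equation}
Then, for all $y_0,\ldots,y_m>0$,
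\begin{equation}\label{eq:tauber}
\P\left[X_i\leq y_ie^{\tau/8}\ \forall i\;\middle|\;X_0>e^{\tau/8}\right]-\P\left[e^{\cE}R_i\leq y_i\ \forall i\right]\to0 .
\end{equation}
\end{proposition}

\section{Proof of Theorem~\ref{theo:field}}

\subsection{A lemma on maxima}
Let $\tau=p^3T\to\infty$. Fix points $(t_i,x_i)$, $0\leq i\leq m$, with $(t_0,x_0)=(0,0)$, and put
$$
X_i=e^{ph(T+p^{-3}t_i,\,p^{-2}x_i)}=p^{2p}g_{\tau+t_i}(x_i),\qquad R_i=e^{pH_p(p^{-3}t_i,\,p^{-2}x_i)} .
$$
Then $X_i\in\cL$ and $\cU=\{X_0>e^{\tau/8}\}$.

\begin{lemma}\label{lem:maxima}
These variables satisfy the assumptions of Proposition~\ref{prop:tauber} with $a=1/2$.
\end{lemma}

\begin{proof}
Since $p^{2p}\asymp1$, the first relation in~\eqref{eq:tauber_hyp} is part of Proposition~\ref{prop:profile}. For the second, let $r=1+\max_i|t_i|$ and $t=\tau-r$, and let $\Q$ be the measure of Proposition~\ref{prop:profile} at time $t$.

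Write $|f|_\dagger=\sup_ye^{-|y|/2}|f(y)|$. By the stationarity of $e^{x^2/2t}g_t(x)$ we have $\E_\Q|\theta_j\hat g_t|_1^\lambda\leq C\,\E_\Q|\hat g_t|_1^\lambda\leq C$ for all $j\in\Z$. Summing over $j$ gives
$$
\E_\Q\sup_{|y|>K}\big(e^{-|y|/2}\hat g_t(y)\big)^\lambda\leq Ce^{-K/4}.
$$
So under $\Q$ the process $\hat g_t$ converges in law to $w$ in the norm $|\cdot|_\dagger$, and $|\hat g_t|_\dagger^\lambda$ is uniformly integrable.

Consider $F(f)=\max_i\br{fk_i}$, where $0\leq k_i\leq Me_1$. By~\eqref{eq:bracket}, $F(f)\leq CM|f|_\dagger$, and for fixed $M$ these functionals are uniformly equicontinuous on $|\cdot|_\dagger$-bounded sets. Therefore
\begin{equation}\label{eq:kernel}
\E_\Q F(\hat g_t)^\lambda-\E F(w)\to0
\end{equation}
uniformly over such $k_i$. The two terms are bounded by $CM^\lambda$ and $CM$.

Now take $k_i=c_i\,g(t,\cdot\,;\tau+t_i,x_i)$, so that $F(g_t)=\max_ic_ig_{\tau+t_i}(x_i)$. These kernels are independent of $g_t$, and by~\eqref{eq:uniform} the corresponding $M$ has bounded moments. Averaging~\eqref{eq:kernel} over the kernels, we get
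\begin{equation}\label{eq:maxima}
\frac{\E(\max_ic_ig_{\tau+t_i}(x_i))^\lambda}{\E g_t(0)^\lambda}=\E\max_ic_iS_{r+t_i}w(x_i)+o(1),
\end{equation}
and the right-hand side is bounded. Factor $S_rw(0)$ out of the maximum. By Proposition~\ref{prop:reversal} at time $p^{-3}r$, and since the noise after that time is independent of the past, the expectation on the right equals $e^{r/24}\E\max_ic_iR_i$. For the single point $(0,0)$, \eqref{eq:maxima} reads $\E g_\tau(0)^\lambda/\E g_t(0)^\lambda\to e^{r/24}$. Dividing one relation by the other proves the lemma.
\end{proof}

\subsection{Proof of Parts~\ref{p:ld} and~\ref{p:md} of Theorem~\ref{theo:field}}
By Lemma~\ref{lem:maxima}, relation~\eqref{eq:tauber} holds whenever $p\leq p_0$ and $\tau\to\infty$. For fixed $p$ this is Part~\ref{p:ld}.

For Part~\ref{p:md}, write $s=\tau/16$, $t_i=16t_i'$, $x_i=8x_i'$ and $y_i=e^{2z_i}$. The first probability in~\eqref{eq:tauber} becomes
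$$
P_{p,s}=\P\left[\fh_p(s+t_i',x_i')-s\leq z_i\ \forall i\;\middle|\;\fh_p(s,0)>s\right].
$$
The second probability, which we denote by $\Pi_p$, does not depend on $s$.

Let $(z_i)$ be a continuity point of the distribution function $P^{\rm UT}$ of $(\HUT(t_i',x_i'))_i$. The one-point laws of $\fh$ are continuous. So (F4) and~\eqref{eq:lz} give $\lim_{s\to\infty}\lim_{p\to0}P_{p,s}=P^{\rm UT}$. Let $p_n\to0$ and $s_n\to\infty$ be given. If $s_n'\to\infty$ slowly enough, then $P_{p_n,s_n'}\to P^{\rm UT}$. By~\eqref{eq:tauber}, both $P_{p_n,s_n'}$ and $P_{p_n,s_n}$ differ from $\Pi_{p_n}$ by $o(1)$. Hence $P_{p_n,s_n}\to P^{\rm UT}$. \qed

\section{Proof of Propositions~\ref{prop:reversal}, \ref{prop:profile} and~\ref{prop:tauber}}

\subsection{Two lemmas on Brownian initial data}
Let $h^\mu$ be the solution with initial height $B(x)+\mu x$. The first lemma is the well-known time reversal symmetry of the stationary equation.

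\begin{lemma}\label{lem:stationary}
For all $\mu\in\R$ we have $(h^\mu)^*\eqd h^{-\mu}$ on $[0,T]\times\R$.
\end{lemma}

\begin{proof}
Bertini and Giacomin~\cite{bertini_giacomin} proved that $h^0$ is the limit in law, as a space-time process, of the rescaled height function of the stationary weakly asymmetric exclusion process with density $1/2$, after a multiple of $t$ is subtracted. Reversing time in this process reverses the asymmetry. Exchanging particles and holes restores the asymmetry and changes the sign of the height. So the discrete height $u$, normalized by $u(0,0)=0$, satisfies $u^*\eqd u$. The operation $*$ commutes with adding a multiple of $t$, which proves the case $\mu=0$.

By (F1), $h^\mu(t,x)\eqd h^0(t,x+\mu t)+\mu x+\mu^2t/2$, and the increments of $h^0$ are stationary in space. Thus $(h^\mu)^*(t,x)\eqd (h^0)^*(t,x-\mu t)-\mu x+\mu^2t/2\eqd h^{-\mu}(t,x)$.
\end{proof}

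The second lemma expresses the stationarity of the Brown--Resnick process~\cite{brown_resnick}. The device of dividing by $\int w$ is due to Dieker and Yakir~\cite{dieker_yakir}.

\begin{lemma}\label{lem:shift}
If $F$ is homogeneous, then $\E F(\theta_xw)=\E F(w)$ for every $x\in\R$, and
$$
\E F(w)=\E\left[\frac{1}{\int w}\int_\R F(\theta_xw)dx\right].
$$
\end{lemma}

\begin{proof}
We have $\E w(x)=1$. By Girsanov's theorem, the weight $w(x)$ changes the sign of the drift of $\log w$ between $0$ and $x$. Under this weight $\theta_xw/w(x)$ has the law of $w$, which is the first claim. Apply it, with the shift $-x$, to the homogeneous functional $F(f)f(x)/\int f$, and integrate over $x$. Since $w(0)=1$, this gives the second claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:reversal}}
Here $p$ is fixed. For a field $u$ and $L>0$ write $u_L(t,x)=u(t,L+x)-u(0,L)$. Let $u=h^{p/2}$ and $v=u^*$. Then $v\eqd h^{-p/2}$ by Lemma~\ref{lem:stationary}. Directly from the definitions,
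$$
v_L=(u_L)^*,\qquad v(0,L)=-u(0,L)+u(T,0)-u_L(T,0).
$$
Hence, for all $\Psi,\Psi'\geq0$,
\begin{equation}\label{eq:two_corners}
\E\Big[e^{-pu(0,L)}\cdot e^{pu(T,0)}\Psi(u^*)\cdot e^{-pu_L(T,0)}\Psi'((u_L)^*)\Big]=\E\Big[e^{pv(0,L)}\Psi(v)\Psi'(v_L)\Big].
\end{equation}

The weight $e^{-pu(0,L)}$ has mean $1$. Under it, $u(0,\cdot)$ is a Brownian motion with drifts $p/2$, $-p/2$, $p/2$ on the intervals $(-\infty,0)$, $(0,L)$, $(L,\infty)$. Realize it as $B$ plus this drift and let $L\to\infty$. By the continuity in (F1), $u$ is close in probability to $h^\wedge$. Likewise, $u_L$ is close to the field $h^\vee$ built from the noises $(dB,\xi)$ shifted by $L$. The spatial shifts of white noise are mixing, so $(u,u_L)$ converges in law to a pair of independent fields distributed as $h^\wedge$ and $h^\vee$. In the same way, under the weight $e^{pv(0,L)}$ the pair $(v,v_L)$ converges to independent fields distributed as $h^\vee$ and $h^\wedge$.

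Let $\Psi,\Psi'$ be bounded and continuous, and let them vanish when the value of the field at $(T,0)$ is outside a bounded interval. Since $u^*(T,0)=u(T,0)$, and similarly for $u_L$, all factors in~\eqref{eq:two_corners} other than the two weights are bounded and continuous. In the limit,
$$
\E\big[e^{ph^\wedge(T,0)}\Psi((h^\wedge)^*)\big]\;\E\big[e^{-ph^\vee(T,0)}\Psi'((h^\vee)^*)\big]=\E\Psi(h^\vee)\;\E\Psi'(h^\wedge).
$$
Fix $\Psi'$ so that both expectations containing it are positive. The functions $\Psi$ considered determine the measures involved. We obtain~\eqref{eq:reversal} for all measurable $\Psi\geq0$, with some constant $c(T)\in(0,\infty)$ in place of $e^{p^3T/24}$.

It remains to compute $c(T)$. Under the weight $e^{ph^\wedge(T,0)}/c(T)$, the profile $h^\wedge(T,\cdot)-h^\wedge(T,0)$ has the law of $h^\wedge(0,\cdot)$. So $c(T+T')=c(T)c(T')$ by the Markov property. For $t=p^3T\geq1$ we have
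$$
c(T)=\E\br{wg_t},\qquad \E g_{t+1}(0)=\E\br{g_1'g_t},
$$
where $w$ and the copy $g_1'$ of $g_1$ are independent of $g_t$. The event $\{w\geq e_1/2\}$ has positive probability, so~\eqref{eq:uniform} gives $\E g_{t+1}(0)\leq Cc(T)$. Conversely, by Lemma~\ref{lem:shift}, stationarity and the positivity of $g_1'$,
$$
\E\br{1_{[j-1,j+1]}wg_t}\leq Ce^{-(|j|-1)^2/2t}\,\E\br{1_{[-1,1]}g_t}\leq Ce^{-(|j|-1)^2/2t}\,\E g_{t+1}(0).
$$
Sum over $j\in\Z$, using subadditivity if $p\leq1$ and Minkowski's inequality in $L^p(\P)$ if $p>1$. This gives $c(T)\leq Ct^C\E g_{t+1}(0)$. By (F3), $T^{-1}\log c(T)\to p^3/24$. Since $c(nT)=c(T)^n$, we conclude that $c(T)=e^{p^3T/24}$. \qed

\subsection{Two lemmas on the rescaled evolution}
For homogeneous $F$ define
$$
U_t(f;F)=e^{-t/24}\int_\R\E F(\theta_xS_tf)\,dx,\qquad U_t(\delta;F)=e^{-t/24}\int_\R\E F(\theta_xg_t)\,dx .
$$
The map $f\mapsto U_t(f;F)$ is homogeneous and invariant under translations. For $t>1$,
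\begin{equation}\label{eq:one_step}
U_t(\delta;F)=e^{-1/24}\,\E\, U_{t-1}(g_1;F).
\end{equation}

\begin{lemma}\label{lem:domination}
Let $F$ be homogeneous. If $\phi\geq0$ is a measurable functional which is invariant under translations and under multiplication by positive constants, then
\begin{equation}\label{eq:duality}
\E\left[\phi(w)\frac{U_t(w;F)}{\int w}\right]=\E\left[F(w)\,\phi\Big(\frac1{S_t(1/w)}\Big)\right].
\end{equation}
If $F$ is also monotone, then for $t>1$, with $C$ independent of $F$ and $t$,
\begin{equation}\label{eq:domination}
U_t(\delta;F)\leq C\,\E F(w).
\end{equation}
Finally, $U_t(e_{1/4};|\cdot|_K)\leq C_K$ for all $t>0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:shift} to the functional $f\mapsto\phi(f)\E F(S_tf)$. It shows that the left-hand side of~\eqref{eq:duality} equals $e^{-t/24}\E[\phi(w)F(S_tw)]$. By Proposition~\ref{prop:reversal} this is the right-hand side, because the initial height of $h^\vee$ corresponds to $1/w$.

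Let $F$ be monotone. Take $\phi=1$ and restrict the left-hand side of~\eqref{eq:duality} to the event $\{w\geq e_1/2\}$. This gives $U_t(e_1;F)\leq C\,\E F(w)$. Now~\eqref{eq:domination} follows from~\eqref{eq:one_step} and~\eqref{eq:uniform}.

We have $e_{1/4}\leq C\max_{j\in\Z}e^{-|j|/4}\theta_je_1$, and $(\sum_je^{-|j|/(8p)})^p$ is bounded. Therefore
$$
S_te_{1/4}\leq C\Big(\sum_j\big(e^{-|j|/4}S_t\theta_je_1\big)^{1/p}\Big)^p\leq C\sum_je^{-|j|/8}S_t\theta_je_1 .
$$
The last claim follows, since $|\cdot|_K$ is monotone and subadditive.
\end{proof}

The next lemma says that $h^\vee$ forgets any bounded piece of its initial height, uniformly in space.

\begin{lemma}\label{lem:forget}
Let $v=1/w$ and $v_L=v1_{\R\setminus[-L,L]}$, with $L>0$ fixed. As $t\to\infty$,
$$
\sup_{x\in\R}\frac{S_tv(x)}{S_tv_L(x)}\to1\qquad\text{in probability.}
$$
\end{lemma}

\begin{proof}
Since $(S_tv)^{1/p}=(S_tv_L)^{1/p}+(S_t(v1_{[-L,L]}))^{1/p}$, it suffices to show that $S_t(v1_{[-L,L]})/S_tv_L\to0$ uniformly, in probability. By symmetry we may take $x\geq0$. Let $t>2L$ and $J=[t/2,t/2+1]$. The ratio is at most $S_t(v1_{[-L,L]})(x)/S_t(v1_J)(x)$, which is non-increasing in $x$ by total positivity. So we may take $x=0$.

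The numerator is at most
$$
|v|_L\;\frac{g(-1,0;t,0)}{\min_{|y|\leq L}g(-1,0;0,y)},
$$
which is $e^{o(t)}$ in probability. On $J$ we have $v=e^{t/4+o(t)}$ and $y^2/2t=t/8+O(1)$. For each $y$, the variable $e^{y^2/2t}g(0,y;t,0)$ has the law of $g_t(0)$. By Markov's inequality, with probability tending to $1$ it exceeds $e^{-t/16}$ on a subset of $J$ of measure at least $1/2$. On this event the denominator is at least $e^{t/16+o(t)}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:profile}}
It suffices to treat $\lambda=1$. Indeed, up to a factor tending to $1$, $g_t(x)^\lambda$ is the function $g_{\lambda^3t}(\lambda^2x)$ built with the parameter $\lambda p$.

Let $F$ be homogeneous and Lipschitz. Put $F_0(f)=f(0)$ and
$$
D_t(f)=U_t(f;F)-\E F(w)\cdot U_t(f;F_0).
$$
Let $\BB$ be the separable Banach space of continuous $f$ with $e^{|y|/4}f(y)\to0$ at infinity, with norm $\|f\|=\sup_ye^{|y|/4}|f(y)|$. Let $\BB_+$ be its positive cone. Note that $w\in\BB_+$ a.s.

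\smallskip
\emph{Step 1: equicontinuity.} For $f,f'\in\BB_+$ we have $S_tf\leq\|f\|S_te_{1/4}$ and, by~\eqref{eq:bracket},
$$
|S_tf-S_tf'|\leq\big(\eta(\|f\|+\|f'\|)+C_\eta\|f-f'\|\big)S_te_{1/4}.
$$
By the last claim of Lemma~\ref{lem:domination}, $|D_t(f)|\leq C\|f\|$, and the maps $D_t$ are uniformly equicontinuous on bounded subsets of $\BB_+$.

\smallskip
\emph{Step 2: $D_t(f)\to0$ for every $f\in\BB_+$.} We may assume $f\neq0$. For small $\eps>0$ define
$$
\phi(f')=\Big(1-\eps^{-1}\inf_{c>0,\,x\in\R}\|c\,\theta_xf'-f\|\Big)_+\quad\text{for }f'\in\BB_+,
$$
and $\phi=0$ outside $\BB_+$. This functional has the invariances required in Lemma~\ref{lem:domination}. If $f',f''$ are continuous and $e^{-\eta}f'\leq f''\leq e^\eta f'$, then
\begin{equation}\label{eq:phi_cont}
|\phi(f')-\phi(f'')|\leq\eps^{-1}(e^\eta-1)(\|f\|+\eps).
\end{equation}

We check that $\E\phi(w)>0$. Choose $L$ such that $f\leq\frac\eps4e_{1/4}$ for $|y|\geq L$, and let $f_1=f+\frac\eps8e_{1/4}$. With positive probability, $|f_1(0)w-f_1|\leq\frac\eps8e_{1/4}$ on $[-L,L]$ and $w(\pm y)\leq\frac32w(\pm L)e^{-(y-L)/4}$ for all $y\geq L$. On this event $\|f_1(0)w-f\|\leq3\eps/4$.

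By~\eqref{eq:duality}, applied to $F$ and to $F_0$,
\begin{equation}\label{eq:cov}
\E\left[\phi(w)\frac{D_t(w)}{\int w}\right]=\operatorname{Cov}\big(F(w),\,\phi(1/S_tv)\big),\qquad v=1/w .
\end{equation}
For any fixed $L$, Lemma~\ref{lem:forget} and~\eqref{eq:phi_cont} allow us to replace $v$ by $v_L$ with an error $o(1)$. The variable $\phi(1/S_tv_L)\in[0,1]$ is a function of $\xi$ and of $\mathcal G_L=\sigma(B(y):|y|\geq L)$. Hence the upper limit of the absolute value of~\eqref{eq:cov} is at most $\E|\E[F(w)|\mathcal G_L]-\E F(w)|$. This tends to $0$ as $L\to\infty$, because the tail $\sigma$-algebra of the two-sided Brownian motion is trivial. So~\eqref{eq:cov} tends to $0$.

If $\phi(w)>0$, then by invariance $D_t(w)/\int w=D_t(f')/\int f'$ for some $f'\in\BB_+$ with $\|f'-f\|<\eps$. By Step~1 this differs from $D_t(f)/\int f$ by at most $\omega(\eps)$, where $\omega(\eps)\to0$ as $\eps\to0$, uniformly in $t$ and $p$. Dividing~\eqref{eq:cov} by $\E\phi(w)$, we get $\limsup|D_t(f)|/\int f\leq\omega(\eps)$. Now let $\eps\to0$.

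\smallskip
\emph{Step 3: the narrow wedge.} By Steps 1 and 2, $D_t\to0$ uniformly on compact subsets of $\BB_+$. By~\eqref{eq:uniform}, the laws of $g_1$ are tight in $\BB_+$ and $\|g_1\|$ is uniformly integrable. So~\eqref{eq:one_step} gives
\begin{equation}\label{eq:ratio}
U_t(\delta;F)=N_t\,\E F(w)+o(1),\qquad N_t:=U_t(\delta;F_0)=\sqrt{2\pi t}\,e^{-t/24}\,\E g_t(0).
\end{equation}

\smallskip
\emph{Step 4: $N_t\asymp1$.} The upper bound is~\eqref{eq:domination}. For the lower bound let $Y=w'g_t$, where $w'$ is an independent copy of $w$. By Proposition~\ref{prop:reversal}, $\E\br Y=e^{t/24}$. By Lemma~\ref{lem:shift}, every homogeneous $\tilde F$ satisfies
$$
e^{-t/24}\int\E\tilde F(\theta_xY)dx=U_t(\delta;F),\qquad\text{where }F(f)=\E\tilde F(w'f).
$$

If $p\leq1$, then $\br Y\leq\max(\sup Y,\int Y)\leq\int|\theta_xY|_1dx$. Taking $\tilde F=|\cdot|_1$ and using~\eqref{eq:ratio}, we get $1\leq CN_t+o(1)$.

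If $p>1$, we use the identity
\begin{equation}\label{eq:root}
\br Y=\int Y(x)I_x^{p-1}dx,\qquad I_x=\int\big(Y(x+b)/Y(x)\big)^{1/p}db .
\end{equation}
For $M\geq1$ we have $I_x^{p-1}\leq M^{p_0}+M^{-1/2}I_x^{p-1/2}$. Further, $Y(x)I_x^{p-1/2}=\tilde F(\theta_xY)$ for the monotone functional $\tilde F(f)=f(0)^{1/(2p)}\br f^{1-1/(2p)}$. So~\eqref{eq:domination} yields
$$
1\leq M^{p_0}N_t+CM^{-1/2}\,\E\br{ww'}^{1-1/(2p)} .
$$
The last expectation is bounded. This follows from~\eqref{eq:bracket} with $a=1/(4p_0)$, since $\P[\sup_ye^{a|y|}w(y)w'(y)>s]\leq2s^{-(1-a)}$. Taking $M$ large proves the lower bound.

\smallskip
\emph{Step 5: removing the spatial average.} By~\eqref{eq:shear},
$$
U_t(\delta;F)=e^{-t/24}\int e^{-x^2/2t}\,\E F\big(b\mapsto e^{-xb/t}g_t(b)\big)\,dx .
$$
For $F=|\cdot|_K$, together with~\eqref{eq:domination}, this gives $\E|g_t|_K\leq C_Kt^{-1/2}e^{t/24}$. For a general Lipschitz $F$ it then gives $U_t(\delta;F)=\sqrt{2\pi t}\,e^{-t/24}\E F(g_t)+O(t^{-1/2})$. By~\eqref{eq:ratio} and Step~4,
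$$
\E_\Q F(\hat g_t)\to\E F(w).
$$
If $\Psi\geq0$ is a Lipschitz function on $C[-K,K]$ with bounded support, then $F(f)=f(0)\Psi(f/f(0))$, taken to be $0$ when $f(0)=0$, is homogeneous and Lipschitz. Hence $\hat g_t$ converges in law to $w$. The choice $F=|\cdot|_K$ shows that the means of $|\hat g_t|_K$ converge as well, which gives uniform integrability. \qed

\subsection{Proof of Proposition~\ref{prop:tauber}}
Let $X=\max_ic_iX_i\in\cL$ and $\kappa_\tau=\E\max_ic_iR_i$. We first show that
\begin{equation}\label{eq:tail_ratio}
\frac{\P[X>e^{\tau/8}]}{\P[X_0>e^{\tau/8}]}-\kappa_\tau\to0 .
\end{equation}
We may pass to subsequences, so assume $\kappa_\tau\to\kappa\in[c_0,\infty)$. Put
$$
\psi_X(v)=\tau^{a+1/2}e^{-\tau/24}\,e^u\,\P[\log X>u],\qquad u=\tau/8+v\sqrt\tau .
$$
For $\lambda=1+\vartheta/\sqrt\tau>0$,
$$
\int e^{\vartheta v}\psi_X(v)dv=\lambda^{-1}\tau^ae^{-\tau/24-\vartheta\sqrt\tau/8}\,\E X^\lambda .
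$$
Since $\lambda^3\tau/24=\tau/24+\vartheta\sqrt\tau/8+O(1)$, assumption~\eqref{eq:tauber_hyp} shows that these Laplace transforms are $\asymp1$, both for $X$ and for $X_0$, and that their ratio tends to $\kappa$. So along a subsequence, $\psi_{X_0}(v)dv$ converges weakly to a finite measure $\nu\neq0$, and $\psi_X(v)dv$ converges to $\kappa\nu$. Choose $V$ with $\nu((-V,V))>0$.

To get pointwise convergence, let $\Phi$ be the standard normal distribution function and
$$
\zeta(u)=\Phi^{-1}(\P[\log X\leq u]).
$$
Ehrhard's inequality~\cite{ehrhard} states that $\Phi^{-1}$ of a Gaussian measure is concave under Minkowski combinations of convex sets. It implies that $\zeta$ is concave when $\log X$ is a convex function of finitely many $\xi_j$. Concavity passes to limits in law, so it holds for $X\in\cL$.

By Markov's inequality, $\zeta(\tau/12)\geq0$ for large $\tau$. Let $u_1=\tau/8-V\sqrt\tau$. By the choice of $V$ we have $\P[\log X>u_1]\geq e^{-C\tau}$, and so $\zeta(u_1)\leq C\sqrt\tau$. By concavity, $0\leq\zeta'\leq C/\sqrt\tau$ on $(u_1,\infty)$. The function $-\log(1-\Phi)$ is increasing and its second derivative is less than $1$. Its composition with $\zeta$ therefore has second derivative at most $C^2/\tau$ on $(u_1,\infty)$, in the sense of distributions. Thus $e^{C'v^2}\psi_X(v)$ is log-convex on $(-V,\infty)$, with $C'$ independent of $\tau$. The same holds for $X_0$.

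Non-negative convex functions with locally bounded integrals are locally bounded and locally equi-Lipschitz. Hence $\psi_{X_0}\to\psi$ and $\psi_X\to\kappa\psi$ locally uniformly on $(-V,\infty)$, where $\psi$ is a density of $\nu$ there. The function $e^{C'v^2}\psi(v)$ is finite, log-convex and not identically zero, so it is positive. Evaluating at $v=0$ proves~\eqref{eq:tail_ratio}.

We finish by a standard argument from multivariate regular variation~\cite{resnick}. Both terms in~\eqref{eq:tauber} vanish if $y_0\leq1$, so let $y_0>1$. Put $X'=\max_iX_i/y_i$ and $R'=\max_iR_i/y_i$. Then
$$
\P[X_0>e^{\tau/8},\,X'\leq e^{\tau/8}]=\P[\max(X_0,X')>e^{\tau/8}]-\P[X'>e^{\tau/8}].
$$
By~\eqref{eq:tail_ratio}, the conditional probability in~\eqref{eq:tauber} equals $\E[\max(1,R')-R']+o(1)$. Since $e^{-\cE}$ is uniform on $(0,1)$, this expectation is $\P[e^\cE R'\leq1]$. \qed

\section{Proof of Theorem~\ref{theo:polymer}}
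We prove Part~\ref{p:bulk}, and list the changes for Part~\ref{p:end} at the end. Let $y(x)=e^{\sqrt2B(x)-p|x|}$ and $I=\int y$. By Dufresne's identity~\cite{dufresne}, the reciprocals of $\int_0^\infty y$ and $\int_{-\infty}^0y$ are independent Gamma variables with shape $p$. In particular $\E I^{p-1}<\infty$. Let $\varrho_p'$ be the random measure with density $y/I$, where the law of $y$ is weighted by $I^{p-1}$ and normalized.

\subsection{The tilted polymer}
\begin{lemma}\label{lem:tilted_polymer}
Let $T\to\infty$ and $p\to p_*\in(0,\infty)$. Weight the law of the noise by $e^{ph(T,0)}$, normalize it, and let $\pi_1$ be a sample from $\rho_T$. Then $(\pi_1/\sqrt T,\rho_T(\pi_1+\cdot))$ converges in law to $(N,\varrho_{p_*}')$, where $N$ is independent of $\varrho_{p_*}'$ and is centered Gaussian with variance $\alpha(1-\alpha)/p_*$.
\end{lemma}

\begin{proof}
Let $\tau=p^3T$, $t=\alpha\tau$, $t'=\tau-t$ and $\sigma=\alpha(1-\alpha)\tau$. Put $g'=g(t,\cdot\,;\tau,0)$, which is a copy of $g_{t'}$ independent of $g_t$, and $Y=g_tg'$. Then $\br Y=g_\tau(0)$, and $p^2\pi_1$ has quenched density proportional to $Y^{1/p}$.

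Let $\hat\P$ be the probability measure on pairs $(x,\xi)$ which is proportional to $Y(x)\,dx\,d\P$. By Proposition~\ref{prop:profile}, its normalizing constant is
$$
A=\int\E Y(x)dx\asymp\tau^{-1/2}e^{\tau/24}.
$$
Write $\hat Y=\theta_xY/Y(x)$ and $I_x=\int\hat Y^{1/p}$, as in~\eqref{eq:root}. The product of $\br Y$ and the quenched density at $x$ is $Y(x)I_x^{p-1}$. So the joint law of $p^2\pi_1$ and the tilted noise is $\hat\P$ weighted by $I_x^{p-1}$.

By~\eqref{eq:shear}, under $\hat\P$ the point $x$ is centered Gaussian with variance $\sigma$. Given $x$, the process $\hat Y(b)$ is $e^{-xb/\sigma}$ times the product of two independent tilted profiles as in Proposition~\ref{prop:profile}. Hence $(x/\sqrt\tau,\hat Y)$ converges in law to a pair consisting of a Gaussian variable with variance $\alpha(1-\alpha)$ and an independent process $ww'$.

It remains to control $I_x$. By stationarity and completing the square, $g_t\,\theta_zg'$ has the law of a translate of $e^{-z^2/2\tau}Y$. For homogeneous $F$ this gives
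$$
\sqrt{2\pi\tau}\int\E F(\theta_xY)dx=\iint\E F(\theta_xg_t\cdot\theta_{x'}g')\,dx\,dx' .
$$
If $F$ is also monotone, two applications of~\eqref{eq:domination} yield
\begin{equation}\label{eq:dom_two}
\hat\E F(\hat Y)\leq C\,\E F(ww').
\end{equation}
Fix $r$ with $\max(p_*-1,0)<r<p_*$ and take $F(f)=f(0)^{1-r/p}(\int_{|b|\geq L}f^{1/p})^r$. By the Markov property at $\pm L$ and Dufresne's identity,
\begin{equation}\label{eq:large_I}
\hat\E\Big(\int_{|b|\geq L}\hat Y^{1/p}\Big)^r\leq C\,\E\big(w(L)w'(L)\big)^{r/p}\leq Ce^{-cL},\qquad L\geq0 .
\end{equation}
Next, if $I_x<\eta$ for some $x$, then $\br Y\leq\eta^p\sup Y\leq\eta^p\int|\theta_zY|_1dz$. With~\eqref{eq:root} and~\eqref{eq:dom_two} this gives
\begin{equation}\label{eq:small_I}
\hat\E\big[I_x^{p-1}1_{I_x<\eta}\big]\leq A^{-1}\eta^p\int\E|\theta_zY|_1dz=\eta^p\,\hat\E|\hat Y|_1\leq C\eta^p .
\end{equation}
By~\eqref{eq:large_I}, the convergence in law of $\hat Y^{1/p}$ holds in $L^1(\R)$. By~\eqref{eq:large_I} with $L=0$ and~\eqref{eq:small_I}, the weights $I_x^{p-1}$ are uniformly integrable. So the weighted laws converge. It remains to undo the scaling: $(ww')(p^2\,\cdot)^{1/p}\eqd y$, and $p^{-4}\sigma=\alpha(1-\alpha)T/p$.
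\end{proof}

\subsection{Identification of the limit}
The following computation uses a stationary diffusion known from the work of Matsumoto and Yor~\cite{matsumoto_yor} on exponential functionals.

\begin{lemma}\label{lem:cir}
The measure $\varrho_p'$, recentered at its median, has the law of $\varrho_p$.
\end{lemma}

\begin{proof}
We begin with the unweighted law of $y$. Put
$$
a_-(x)=\frac{y(x)}{\int_{-\infty}^xy},\qquad a_+(x)=\frac{y(x)}{\int_x^\infty y},\qquad u(x)=\log\frac{\int_{-\infty}^xy}{\int_x^\infty y},\qquad \Gamma=u'=a_-+a_+ .
$$
For $x\geq0$, the process $a_+$ is the restriction of the stationary process defined by the same formula from $e^{\sqrt2B(x)-px}$. Differentiation shows that this stationary process, read from right to left, solves
\begin{equation}\label{eq:log_sde}
d\log a=\sqrt2\,dB+(p-a)\,dx .
\end{equation}
A stationary one-dimensional diffusion is reversible. So $a_+$ also solves~\eqref{eq:log_sde} on $[0,\infty)$ from left to right, with a Brownian motion $B_+$ independent of $a_+(0)$.

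Since $\Gamma(x)=I\,a_+(x)/\int_{-\infty}^xy$, we have $d\log\Gamma=d\log a_+-a_-dx$. Hence $\Gamma$ solves~\eqref{eq:log_sde} on $[0,\infty)$ with the same $B_+$. By symmetry, $\Gamma(-\cdot)$ solves it with a Brownian motion $B_-$. The two halves of $y$ are independent, so $B_+$, $B_-$, $a_+(0)$, $a_-(0)$ are independent.

Let $\beta=a_+(0)/\Gamma(0)$ be the mass which $y/I$ gives to $(-\infty,0)$. The joint density of $(\Gamma(0),\beta)$ is proportional to $\gamma^{2p-1}e^{-\gamma}(\beta(1-\beta))^{p-1}$, and $1/I=\Gamma(0)\beta(1-\beta)$. After weighting by $I^{p-1}$, the variable $\Gamma(0)$ is Gamma with shape $p+1$, the variable $\beta$ is uniform, and $\Gamma(0),\beta,B_+,B_-$ are independent.

By It\^o's formula, $d\Gamma=\sqrt2\,\Gamma\,dB_++\Gamma(p+1-\Gamma)dx$ for $x\geq 0$. Define $G$ by $G(u(x)-u(0))=\Gamma(x)$. As $du=\Gamma dx$, the process $G$ solves~\eqref{eq:cir} in both directions from $0$ and starts from the invariant law. By reversibility it is the two-sided stationary solution, and it is independent of $u(0)=\log\frac\beta{1-\beta}$.

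The $q$-quantile of $y/I$ is the point where $u=\log\frac q{1-q}$. Its signed distance from the median is therefore $\int_0^{\log(q/(1-q))}dv/G(v-u(0))$. Since $G(\cdot-u(0))\eqd G$, this is~\eqref{eq:quantile}.
\end{proof}

\subsection{Proof of Parts~\ref{p:bulk} and~\ref{p:end} of Theorem~\ref{theo:polymer}}
Let $p$ be fixed and $\tau=p^3T$. Given the noise, let $\pi_1,\pi_2,\ldots$ be independent samples from $\rho_T$, and put
$$
\Xi_k=(\pi_1/\sqrt T,\ \pi_2-\pi_1,\ \ldots,\ \pi_k-\pi_1).
$$
Let $\lambda=1+\vartheta/\sqrt\tau$. By Lemma~\ref{lem:tilted_polymer}, under the tilt $e^{\lambda ph(T,0)}$ each $\Xi_k$ converges in law. The limit consists of $N$ and $k-1$ samples from $\varrho_p'$, and does not depend on $\vartheta$.

Let $f:\R^k\to[1,2]$ be uniformly continuous and $J=\E[f(\Xi_k)|\xi]$. The power $J^n$ is the quenched mean of a product over $n$ disjoint blocks of $k$ samples. Since the differences $\pi_j-\pi_1$ are tight, this product differs by $o(1)$, in probability, from a bounded continuous function of $\Xi_{nk}$. So under the tilt all moments of $J$ converge, and $J$ converges in law to a limit $J_\infty$ which does not depend on $\vartheta$.

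The variable $Z(0,0;T,0)^kJ$ is an integral of a product of Green's functions against a positive continuous weight, so it lies in $\cL$. Proposition~\ref{prop:tauber} therefore applies, with $a=1/2$, to
$$
X_0=Z(0,0;T,0)^p,\qquad X_1=X_0J^{p/k},\qquad R_1=J_\infty^{p/k}.
$$
It shows that $J$ converges in law to $J_\infty$ conditionally on $\cU$ as well. Taking means, we see that $\Xi_k$ has the same limit under the conditioning as under the tilt.

The empirical measure of $\pi_2-\pi_1,\ldots,\pi_k-\pi_1$ is within $Ck^{-1/2}$ of $\rho_T(\pi_1+\cdot)$ in mean Kolmogorov distance, whatever the noise. Letting $k\to\infty$, we conclude that $(\pi_1/\sqrt T,\rho_T(\pi_1+\cdot))$ converges in law to $(N,\varrho_p')$ conditionally on $\cU$. The median is continuous at measures with a positive density. So $m_T-\pi_1$ converges jointly with this pair, and Lemma~\ref{lem:cir} completes the proof of Part~\ref{p:bulk}.

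For Part~\ref{p:end}, take $Y=g_\tau$ and $\sigma=\tau$ in Lemma~\ref{lem:tilted_polymer}, and $X_0=\br Y=(\int Z(0,0;T,x)dx)^p$. Now $A\asymp e^{\tau/24}$. The process $ww'$ is replaced by $w$, and~\eqref{eq:dom_two} is~\eqref{eq:domination} itself. Since $\E\br Y=A\,\hat\E I_x^{p-1}\asymp e^{\tau/24}$, and the same holds with the parameter $\lambda p$, Proposition~\ref{prop:tauber} applies with $a=0$. Finally, $w(2\,\cdot)\eqd ww'$, which accounts for the dilation by $2$. \qed

\end{document}
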